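# Phases of the Hairy Box at Arbitrary Scalar Charge

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine analytically the grand canonical phases of gravity coupled to a Maxwell field and a massless charged scalar in a spherical box, with full backreaction. For every scalar charge $q$, every temperature $T$ and every chemical potential $0<\mu<1/2$, we prove that there is a static spherical solution of least free energy and that its scalar has no nodes. As $T$ rises, the box passes from flat space or a boson star, through a possibly empty interval of hairy black holes, to Reissner–Nordström. The transition to a black hole is first order and obeys bounds independent of $q$. For $\mu\le1/4$, the hair disappears continuously, exactly at the scalar zero mode. We also locate the upper boundary of the hairy region, which earlier numerical work left open. On it the wall becomes a maximal sphere while the horizon is still smaller than the box, and the hairy phase continues through it.

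## 1 Introduction

A cavity allows a black hole to reach equilibrium with a heat bath. York [2] showed that in a sphere of radius $r_b$, flat space gives way to a large black hole at $T_{\rm HP}=27/(32\pi r_b)$. Braden, Brown, Whiting and York [3] added an electric field. The wall also allows a charged scalar to condense, with or without a horizon.

Basu, Krishnan and Bala Subramanian [1] charted the resulting phases numerically. They found regions of the $T$–$\mu$ plane occupied by flat space, boson stars, Reissner–Nordström (RN) black holes and hairy black holes. Their diagram compares selected branches of solutions at sample values of $q$. They could not follow the upper boundary of the hairy region, which they expected to close as the horizon approaches the wall.

The same solutions were tested for linear stability in [4], and a scalar mass was included in [5]. Dias and Masachs [6] constructed small hairy solutions perturbatively, and the microcanonical diagram was obtained numerically in [7]. Miyashita [8] showed that the hairless branch continues to "bags of gold", whose horizon is larger than the wall. In three dimensions he also found, numerically, hairy bags of gold and boson stars that extend past a maximal sphere [9]. We know of no proof that a nodeless branch is unique, or that it has lower free energy than every other branch.

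Here we prove both statements and derive the phase diagram from them. Set $G=r_b=1$. Call a solution *dominant* if it has the least free energy among **all** regular static spherical solutions with the given $T$ and $\mu$. The competitors include solutions with nodes and solutions whose area radius is not monotonic. For every $q>0$ and $0<\mu<1/2$ we show the following, where $j_0\approx2.405$ is the first zero of the Bessel function $J_0$.

1. A dominant solution exists at every $T$, and there are temperatures $T_1\le T_2<\infty$ that separate the phases. Below $T_1$ the phase is flat space if $q\mu\le\pi$ and a boson star if $q\mu>\pi$. Between $T_1$ and $T_2$ it is a nodeless hairy black hole. Above $T_2$ it is RN.
2. The transition at $T_1$ is first order, and $(1-2\mu^2)T_{\rm HP}\le T_1\le T_{\rm HP}$.
3. The hairy interval is non-empty whenever $q\mu(1-\mu^2)^2>27j_0/8$. If $\mu\le1/4$, it ends in a continuous transition at the RN zero mode.
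4. The hairy region of [1] ends where the radial coordinate used there breaks down. At fixed $T>T_{\rm HP}$ and large $q$, this happens at $\mu$ of order $q^{-1/3}$, with the horizon a finite distance below the size of the box.

The strip $\mu<1/2$ contains the whole RN phase of [1], which ends at $\mu=1/3$.

The method is to label solutions by the product $TS$. At fixed $TS$ the action has a saddle structure that is strong enough to compare any two solutions, and the phase diagram reduces to minimizing a function of one variable. Off-shell free energies of this kind go back to [2, 3]. We also use the harmonic radial coordinate of Bronnikov [10] and the familiar convexity of the gradient energy in $\psi^2$ [11].

We begin with the equations and the hairless solutions. We then turn on the scalar and assemble the phase diagram.

## 2 The Setup

We use the action and normalizations of [1]:

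$$
I=\frac1{16\pi}\int\!\sqrt{-g}\,\big(\mathcal R-F_{\mu\nu}F^{\mu\nu}-|\nabla\psi-iqA\psi|^2\big)+\frac1{8\pi}\oint\!\sqrt{-\gamma}\,(\mathcal K-\mathcal K_0).
$$

The fields are static and spherical, with $A=\phi\,dt$ and $\psi$ real. We identify $\psi$ with $-\psi$. The interior ends at a smooth centre or a non-degenerate horizon. Write

$$
ds^2=-N^2dt^2+N^2r^4dx^2+r^2d\Omega_2^2,\qquad -\infty<x\le0 .
$$

At the wall $x=0$ we impose $N=r=1$, $\phi=\mu$ and $\psi=0$. A prime means $d/dx$, and $\int$ without limits runs over $(-\infty,0]$. Define

$$
R=Nr,\quad n=\ln N,\quad l=\ln R,\quad Q=\phi'/N^2,\quad U=qr^2\phi,\quad \Sigma=U^2\psi^2 .
$$

The field equations are

$$
n''=N^2Q^2+\Sigma,\qquad l''=R^2+\Sigma,\qquad Q'=\tfrac12q^2r^4\psi^2\phi,\qquad \psi''=-U^2\psi, \tag{2.1}
$$

together with the constraint

$$
l'^2-n'^2-R^2+N^2Q^2=\tfrac12(\psi'^2+\Sigma). \tag{2.2}
$$

Where $r'>0$, these are the equations of [1], whose metric functions are $g=(r'/Nr^2)^2$ and $h=N^2/g$. We will often use two consequences of (2.1):

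$$
(\phi Q)'=N^2Q^2+\tfrac12\Sigma,\qquad (\ln r)''=R^2-N^2Q^2 . \tag{2.3}
$$

### 2.1 Regularity

For $a\ge0$ put $\zeta=\sqrt{1+a^2}-a$, so that $2a=(1-\zeta^2)/\zeta$. Let

$$
R_a=r_a\,e^{ax},\qquad r_a=\frac{1-\zeta^2}{1-\zeta^2e^{2ax}},
$$

with the limit $R_0=1/(1+|x|)$. Then $(\ln R_a)''=R_a^2$, $\int R_a^2=\zeta$, $r_a\le1$ and $R_a\le R_0$.

We say that a solution of (2.1) with our wall data has **type $a$** if the four functions

$$
\tilde n=n-ax,\qquad \tilde l=l-\ln R_a,\qquad \phi/N^2,\qquad \psi
$$

are bounded.

At proper distance $\rho$ from a regular horizon of radius $r_h$, one has $N\simeq2\pi T\rho$ and $\phi=O(\rho^2)$. The solution therefore has type

$$
a=2\pi Tr_h^2=2TS. \tag{2.4}
$$

Near a smooth centre $|x|\simeq1/(Nr)$, so the type is $a=0$.

Conversely, take a solution of type $a$. Then $\Sigma=O(R_a^4)$ and $Q'=O(r^2R_a^2)$. If $a=0$, boundedness of $\phi$ forces $Q=O(|x|^{-3})$. In either case $\tilde n''$, $\tilde l''$ and $\psi''$ are integrable, so $\tilde n'$, $\tilde l'$ and $\psi'$ vanish at $-\infty$. The difference of the two sides of (2.2) is conserved by (2.1) and vanishes at $-\infty$, so the constraint holds automatically.

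For $a>0$, the functions $\tilde n$, $r$, $Q$ and $\psi$ reach their limits with corrections $O(e^{2ax})=O(\rho^2)$. For $a=0$, the functions $n$, $\phi$ and $\psi$ do so with corrections $O(x^{-2})$, and (2.2) gives $dr/d\rho\to1$. These are the usual horizon and centre conditions. Thus the regular solutions are exactly those of some type $a\ge0$.

### 2.2 The free energy

Let $W=\int N^2Q^2$. On shell, $\mathcal R=|\nabla\psi-iqA\psi|^2$, so the Euclidean action gives

$$
F=1-r'(0)-\tfrac12n'(0)-\tfrac12W .
$$

Integrating (2.1) and (2.3), we obtain

$$
F=E-TS-\mu Q(0)=1-\frac a2-\int\big(R^2+\tfrac12\Sigma\big), \tag{2.5}
$$

where $E=1-r'(0)$ is the Brown–York energy. The usual relation therefore holds with hair. This agrees with the first law of [6] and removes the doubt raised in [1].

For a configuration $X=(l,n,\phi,\psi)$, on or off shell, define

$$
\Phi_a[X]=1+\frac12\int\Big[(n'-a)^2-(l'-a)^2-e^{2l}-e^{-2n}\phi'^2+\tfrac12(\psi'^2-U^2\psi^2)\Big].
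$$

On a solution of type $a$, (2.2) and (2.5) give $\Phi_a=F+a/2-a\ln r_h$. By (2.4),

$$
F=\Phi_a[X]+\frac a2\Big(\ln\frac{a}{2\pi T}-1\Big). \tag{2.6}
$$

Terms with a prefactor $a$ are read as zero when $a=0$.

## 3 Schwarzschild and Reissner–Nordström in the Box

When $\psi=0$ there is one solution of each type. With $y=e^{2ax}$, it is

$$
R=R_a,\qquad N=\frac{(1-\mu^2)\sqrt y}{1-\mu^2y},\qquad \phi=\frac{\mu(1-\mu^2)y}{1-\mu^2y}.
$$

For $a=0$ this is flat space. For $a>0$ it is RN, with

$$
r_h=\frac{1-\zeta^2}{1-\mu^2},\qquad T=(1-\mu^2)^2\tau_0(a),\qquad F=F_0(a),
$$

where

$$
\tau_0(a)=\frac1{4\pi\zeta(1-\zeta^2)},\qquad F_0(a)=\frac{(1-\zeta)(3\zeta-1)}{4\zeta}.
$$

The solutions with $\zeta<\mu$ are the bags of gold of [8]. The free energy changes sign at $\zeta=1/3$, where $a=4/3$ and $\tau_0=T_{\rm HP}$. Since $dF_0=-\tfrac a2\,d\ln\tau_0$, we have

$$
\int_0^a\ln\frac{\tau_0(b)}{\tau_0(a)}\,db=2F_0(a). \tag{3.1}
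$$

Call a potential $U$ **stable** if

$$
\int(\chi'^2-U^2\chi^2)\ge0\qquad\text{whenever }\chi(0)=0,\ \chi'\in L^2 . \tag{3.2}
$$

For a hairless solution, equality for some $\chi\ne0$ is the zero mode that signals the onset of hair in [1].

In flat space the integral equals $\int_0^1r^2(\chi_r^2-q^2\mu^2\chi^2)\,dr$. So flat space is stable exactly when $q\mu\le\pi$.

For RN the integral equals $2a\int_0^1[\,y\chi_y^2-(U/2a)^2\chi^2/y\,]\,dy$, with

$$
\frac U{2a}=q\mu\,y\;\frac{1-\mu^2y}{1-\mu^2}\;\frac{\zeta(1-\zeta^2)}{(1-\zeta^2y)^2}. \tag{3.3}
$$

For $\zeta\le1/3$ this increases with $\zeta$ and tends to zero as $\zeta\to0$. Hence there is a least $a_c\ge4/3$ at which RN is stable, and RN is stable for all larger $a$. Put

$$
T_c=(1-\mu^2)^2\tau_0(a_c).
$$

The comparison potential $U/2a=ky$ has the regular solution $J_0(ky)$, so it is stable exactly when $k\le j_0$. Since (3.3) is at least $q\mu\zeta(1-\zeta^2)y$,

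$$
T_c\ge\frac{q\mu(1-\mu^2)^2}{4\pi j_0}. \tag{3.4}
$$

## 4 Turning on the Scalar: Ground States

Call a solution a **ground state** if its own potential $U$ is stable.

If a ground state has hair, then $\psi$ minimizes the form (3.2). So does $|\psi|$, which therefore also solves the scalar equation, and so $\psi$ has no nodes. Conversely, a nodeless hairy solution is a ground state, by Jacobi's identity $\int(\chi'^2-U^2\chi^2)=\int\psi^2[(\chi/\psi)']^2$ for compactly supported $\chi$.

From now on $0<\mu<1/2$, and we write

$$
v=\phi/N,\qquad \epsilon=-\tfrac12\ln(1-2\mu^2)<\tfrac12\ln2<\tfrac38 .
$$

### 4.1 Bounds on the backreaction

The following bounds depend neither on $q$ nor on the number of nodes.

**Lemma 1.** *Every solution of type $a$ satisfies:*

1. $-\epsilon\le\tilde n\le\tilde l\le0$ *and* $\int|x|\,n''\le\epsilon$;
2. $v\,e^{-\tilde n}\le\mu$ *and* $v^2/(1-2v^2)\le\mu^2e^{2ax}/(1-2\mu^2)$;
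3. $0<\phi\le2\mu N^2$, $\ 0\le Q(-\infty)\le4a\mu$ *and* $\psi^2\le2\epsilon$;
4. $\int x^2n''\le\mu^2/[a(1-2\mu^2)]$ *if* $a>0$.

*Proof.* By (2.3), $\phi Q\ge0$, so $\phi^2$ is non-decreasing. If $\phi$ vanished at a point, it would vanish on a half-line, and hence everywhere by its linear equation. Thus $\phi>0$, and $Q$ is non-negative and non-decreasing.

Let $w(x)=\int_{-\infty}^xN^2Q^2$. Equations (2.1) and (2.3) give

$$
\tilde n'=2\phi Q-w,\qquad \tilde n'\ge\phi Q\ge w\ge0 .
$$

If $a>0$, then $\int_{-\infty}^xN^2\le N^2/2a$ because $n'\ge a$. Cauchy–Schwarz gives $\phi^2\le w\int_{-\infty}^xN^2$, and so $w\ge2av^2$. This last inequality is trivial for $a=0$.

Now $(v^2)'=2\phi Q-2n'v^2$, which we rewrite as

$$
(v^2)'=(1-2v^2)\,\tilde n'+(w-2av^2). \tag{4.1}
$$

It follows that $[e^{2\tilde n}(1-2v^2)]'=-2e^{2\tilde n}(w-2av^2)\le0$. Comparing with the value at the wall,

$$
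e^{2\tilde n}(1-2v^2)\ge1-2\mu^2 . \tag{4.2}
$$

Hence $-\epsilon\le\tilde n\le0$ and $\int|x|n''=-\tilde n(-\infty)\le\epsilon$.

Next, multiply $\tilde l''=R_a^2(e^{2\tilde l}-1)+\Sigma$ by $\max(\tilde l,0)$ and integrate. This shows that $\tilde l\le0$. Then $(\tilde l-\tilde n)''=R^2-R_a^2-N^2Q^2\le0$. Since $\tilde l-\tilde n$ has zero slope at $-\infty$ and vanishes at the wall, it is non-negative. This proves 1.

By (4.2), $1-2v^2>0$. So (4.1) gives $(v^2)'\ge2av^2(1-2v^2)$, which integrates to the second bound in 2. In particular $v\le\mu$. The first bound follows from (4.2), because $v^2(1-2v^2)$ increases for $v\le1/2$.

For 3, suppose first that $a>0$. The ratio $\phi/\int_{-\infty}^xN^2$ is a running average of $Q$, so it is non-decreasing. At the wall it is at most $2a\mu/(1-2\mu^2)\le4a\mu$. This bounds both $Q(-\infty)$ and $\phi/N^2$. For $a=0$, use $\phi\le\mu$ and $N^2\ge1/2$. In either case $(\psi^2/2+\tilde n)''=\psi'^2+N^2Q^2\ge0$, so $\psi^2\le-2\tilde n$.

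Finally, let $a>0$. By (4.1),

$$
\tilde n-\tilde n(-\infty)\le-\tfrac12\ln(1-2v^2)\le \frac{v^2}{1-2v^2}.
$$

Insert this and bound 2 into $\int x^2n''=2\int[\tilde n-\tilde n(-\infty)]$ to obtain 4. ∎

Since $r=r_ae^{\tilde l-\tilde n}$, every black hole of type $a$ obeys

$$
1-\zeta^2\le r_h\le e^\epsilon(1-\zeta^2),\qquad (1-2\mu^2)\,\tau_0(a)\le T\le\tau_0(a). \tag{4.3}
$$

Lemma 1 and (2.1) also give $n'',\,\phi Q,\,R^2,\,v^2\le Ce^{2ax}$, where $C$ is locally uniform in $a>0$ at fixed $q$.

### 4.2 Comparing two solutions

**Lemma 2.** *Let $X$ be a ground state of type $a$. Let $X_*$ be any solution of type $a+\delta$ with the same $q$ and $\mu$.*

*(a) If $\delta=0$, then $\Phi_a[X_*]\ge\Phi_a[X]$, with equality only for $X_*=X$.*

*(b) As $\delta\to0$, locally uniformly in $a>0$,*

$$
\Phi_{a+\delta}[X_*]\ge\Phi_a[X]-\delta\ln r_h-\delta^2\big(B/a+o(1)\big).
$$

*Here $r_h$ is the horizon radius of $X$, and*

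$$
B=\mathrm{Li}_2(\zeta^2)+\Big(1+\frac{2\epsilon}{1-4\mu^2}\Big)\frac{\mu^2}{1-2\mu^2}.
$$

*Proof.* We pass through an off-shell configuration $Y$ that has the potential of $X$ and the scalar of $X_*$. Put

$$
\lambda=l+\delta x-l_*,\qquad \nu=\tilde n_*-\tilde n+\tfrac12\lambda,
$$

and define

$$
l_Y=l+\delta x=l_*+\lambda,\qquad n_Y=n+\delta x+\nu=n_*+\tfrac12\lambda,\qquad \phi_Y=\phi e^{2\nu},\qquad \psi_Y=\psi_* .
$$

Then $r_Y=re^{-\nu}$, so $U_Y=U$.

Both $\lambda$ and $\nu$ are bounded and vanish at the wall. We have $\lambda=\tilde l-\tilde l_*+\ln(r_a/r_{a+\delta})$, and Lemma 1 gives $\tilde n_*\le\tilde l_*\le\tilde l_*/2$. Therefore

$$
|\lambda|\le\epsilon+O(\delta)\le\tfrac12,\qquad \nu\le-\tilde n+O(\delta). \tag{4.4}
$$

Below we write $\eta(z)=e^z-1-z$, and use $0\le\eta(z)\le z^2$ for $|z|\le1$.

*Step 1: $Y$ lies below $X_*$.* Completing two squares gives

$$
-\tfrac12e^{-2n_Y}\phi_Y'^2\le-Q_*\phi_Y'+\tfrac12e^{\lambda}N_*^2Q_*^2,\qquad
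-\tfrac14U_Y^2\psi_*^2\le-Q_*'\phi_Y+\tfrac14e^{-2\lambda}\Sigma_* . \tag{4.5}
$$

The terms linear in $\phi_Y$ integrate to $-\mu Q_*(0)=-\int(N_*^2Q_*^2+\Sigma_*/2)$. In the gravitational terms, integrate the part linear in $\lambda'$ by parts and use (2.1). The result is

$$
\Phi_{a+\delta}[Y]-\Phi_{a+\delta}[X_*]\le\int\Big[-\tfrac38\lambda'^2-\tfrac12R_*^2\,\eta(2\lambda)+\tfrac12N_*^2Q_*^2\,\eta(\lambda)+\tfrac14\Sigma_*\,\eta(-2\lambda)\Big].
$$

The last two terms sum to at most $n_*''\lambda^2$. Since $\lambda(x)^2\le|x|\int\lambda'^2$, Lemma 1 yields

$$
\Phi_{a+\delta}[Y]\le\Phi_{a+\delta}[X_*]-\big(\tfrac38-\epsilon\big)\int\lambda'^2 . \tag{4.6}
$$

*Step 2: an identity relating $Y$ to $X$.* Let $z=\nu-\delta x$. Then

$$
e^{-2n_Y}\phi_Y'^2=e^{2z}\big(N^2Q^2+4\phi Q\nu'+4v^2\nu'^2\big).
$$

Write $4\nu'e^{2z}=2(e^{2z}-1)'+4\delta e^{2z}$ and integrate by parts using (2.3). Use also $\int(n'-a)\nu'=-\int n''\nu$ and $\int(\psi'^2-U^2\psi^2)=0$. This gives the exact identity

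$$
\begin{aligned}
\Phi_{a+\delta}[Y]-\Phi_a[X]={}&\tfrac14\int(\psi_*'^2-U^2\psi_*^2)-\delta\int\big(xn''+2\phi Q+xR^2\big)\\
&+\int\Big[\tfrac12(1-4v^2e^{2z})\nu'^2+H(z)-\tfrac12R^2\eta(2\delta x)\Big],
\end{aligned}\tag{4.7}
$$

where

$$
H(z)=\tfrac12n''\eta(2z)-2\delta\,\phi Q\,(e^{2z}-1).
$$

The first integral in (4.7) is non-negative, because $X$ is a ground state. For $a>0$, (2.3) turns the second integral into $\int x(\ln r)''=\ln r_h$.

*Step 3: the case $\delta=0$.* Now $H\ge0$. Lemma 1 and (4.4) give $1-4v^2e^{2\nu}\ge1-4\mu^2>0$. Combining (4.6) and (4.7) proves the inequality in (a).

Equality forces $\lambda=\nu=0$, so the two metrics agree. It also forces equality in (4.5), which gives $\phi_*=\phi$. Gauss's law then gives $\psi_*^2=\psi^2$, so $X_*=X$.

*Step 4: small $\delta$.* We have $\phi\le Q\int_{-\infty}^xN^2\le N^2Q/2a$. So for $|\delta|\le a/2$, the coefficient $n''/2-2\delta\phi Q$ of $e^{2z}$ in $H$ is non-negative. Then $H$ is convex in $z$, and

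$$
H(z)\ge H(-\delta x)+H_z(-\delta x)\,\nu .
$$

The two coefficients on the right do not involve $X_*$. The exponential bounds after (4.3) allow us to expand them under the integral sign. First, by (2.3),

$$
\int H(-\delta x)=\delta^2\int(x^2n''+4x\phi Q)+O(\delta^3)=-\delta^2\int x^2N^2Q^2+O(\delta^3).
$$

Second, $\int H_z(-\delta x)\,\nu=-\int K\nu'$, where $K=\delta j+O(\delta^2)$ in $L^2$ and

$$
j(x)=2P(x)-4\int_{-\infty}^x\phi Q,\qquad P(x)=\int_{-\infty}^x|t|\,n''(t)\,dt\le\epsilon .
$$

Since $0\le\int_{-\infty}^x\phi Q\le\int_{-\infty}^x\tilde n'\le P$, we have $|j|\le2P$. Hence

$$
\int j^2\le4\epsilon\int P=4\epsilon\int x^2n''.
$$

By (4.4) and Lemma 1,

$$
v^2e^{2z}\le\min(\mu^2,Ce^{2ax})\,e^{2|\delta x|+O(\delta)}\le\mu^2+o(1).
$$

We can therefore complete the square in $\nu'$. The last line of (4.7) is then at least

$$
-\delta^2\Big[\int x^2R_a^2+\Big(1+\frac{2\epsilon}{1-4\mu^2}\Big)\int x^2n''+o(1)\Big].
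$$

The series $R_a^2=4a^2\sum_{m\ge1}m\zeta^{2m}e^{2max}$ gives $\int x^2R_a^2=\mathrm{Li}_2(\zeta^2)/a$. Part 4 of Lemma 1 and (4.6) now prove (b). ∎

### 4.3 Boson stars and hairy black holes

**Theorem 1.** *For every $q>0$, $0<\mu<1/2$ and $a\ge0$ there is exactly one ground state $X_a$ of type $a$. It has hair exactly when the hairless solution of type $a$ is unstable.*

*The value $\Phi(a)=\Phi_a[X_a]$ is continuous in $(a,\mu)$. For $a>0$ the horizon radius $r_h(a)$ is also continuous in $(a,\mu)$, and*

$$
\frac{d\Phi}{da}=-\ln r_h(a). \tag{4.8}
$$

*Proof.* Uniqueness follows from Lemma 2(a), and the criterion for hair follows from uniqueness. To prove existence we start with $a>0$.

*Matter on a given metric.* Fix $\tilde n,\tilde l\in C([-\infty,0])$ and consider

$$
M(\psi,\phi)=\int\big[\psi'^2-q^2r^4\phi^2\psi^2-2N^{-2}\phi'^2\big].
$$

Here $\psi(0)=0$ and $\psi'\in L^2$, while $\phi(-\infty)=0$, $\phi(0)=\mu$ and $\phi'/N\in L^2$.

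The functional is strictly concave in $\phi$. Its maximizer $\phi_\psi$ is non-negative and obeys Gauss's law. The running average argument of Lemma 1 gives $\phi_\psi\le Ce^{2ax}$, independently of $\psi$.

The function $J(\psi)=M(\psi,\phi_\psi)$ is a supremum of weakly lower semicontinuous functionals. A trial $\phi$ that is linear on $[-b,0]$ and zero elsewhere gives $J\ge(1-Cb^2)\int\psi'^2-C_b$. Taking $b$ small shows that $J$ is coercive. So $J$ has a minimizer, which we can take to be non-negative. Call it $\psi$, and put $\phi=\phi_\psi$.

For any $\chi$, define $\psi_s\ge0$ by $\psi_s^2=(1-s)\psi^2+s\chi^2$. Then $\psi_s'^2\le(1-s)\psi'^2+s\chi'^2$, and hence

$$
J(\psi)\le J(\psi_s)\le(1-s)J(\psi)+sM(\chi,\phi_{\psi_s}).
$$

As $s\to0$, strict concavity gives $\phi_{\psi_s}\to\phi$. Thus $M(\psi,\phi)\le M(\chi,\phi)$ for all $\chi$. This says that $U$ is stable and that $\psi''=-U^2\psi$.

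Any solution of the matter equations with stable $U$ is a saddle point of $M$. Two saddle points have the same $\phi$, by strict concavity, and then the same $\psi^2$, by Gauss's law. So the pair $(\phi,\psi)$ is unique.

*Backreaction.* Let $\mathcal Gf$ denote the solution of $u''=f$ with $u(0)=u'(-\infty)=0$. Using the matter fields just found, define a map on $C([-\infty,0])^2$ by

$$
\mathcal T(\tilde n,\tilde l)=\big(\mathcal G[N^2Q^2+\Sigma],\ \mathcal G[R^2-R_a^2+\Sigma]\big).
$$

On bounded sets, $J(\psi)\le J(0)\le0$ bounds $\int\psi'^2$. The matter equations then bound $\psi$ and $Q$, so both sources are uniformly $O(e^{2ax})$. By Arzelà–Ascoli, $\mathcal T$ is compact. It is continuous because any subsequential limit of the matter fields is the unique saddle point for the limiting metric.

Suppose $(\tilde n,\tilde l)=t\,\mathcal T(\tilde n,\tilde l)$ with $0<t\le1$. After replacing $(\phi,\psi,q)$ by $(\sqrt t\,\phi,\sqrt t\,\psi,q/\sqrt t)$, the proof of part 1 of Lemma 1 applies. That proof does not use the constraint, and it uses only the sign of the coefficient of $R^2-R_a^2$. So $\tilde n$ and $\tilde l$ lie in $[-\epsilon,0]$.

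Schaefer's theorem [12] states that a continuous compact map of a Banach space has a fixed point if the solutions of $u=t\mathcal Tu$, $0\le t\le1$, form a bounded set. The resulting fixed point is a ground state of type $a$.

*Continuity and the case $a=0$.* Take ground states with $(a_i,\mu_i)\to(a,\mu)$. Lemma 1 bounds $\tilde n$, $\tilde l$, $\phi/N^2$, $\psi$ and $Q$ uniformly, and gives $U\le CR_0^2$. By (2.1), a subsequence converges in $C^2_{\rm loc}$ to a solution with the same bounds. That solution has type $a$, and (3.2) passes to the limit by dominated convergence.

Taking $a_i\downarrow0$ constructs $X_0$. In general, uniqueness shows that the whole sequence converges. Dominated convergence in $\ln r_h=\int x(R^2-N^2Q^2)$ gives continuity of $r_h$ for $a>0$. Continuity of $\Phi=1-a\ln r_h-\int(R^2+\Sigma/2)$ follows in the same way, with (4.3) controlling $a\ln r_h$ at $a=0$.

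Finally, apply Lemma 2(b) to $X_a$ and $X_{a+\delta}$ in both orders:

$$
-\delta\ln r_h(a)-\delta^2\Big(\frac Ba+o(1)\Big)\le\Phi(a+\delta)-\Phi(a)\le-\delta\ln r_h(a+\delta)+\delta^2\Big(\frac Ba+o(1)\Big). \tag{4.9}
$$

Together with continuity of $r_h$, this proves (4.8). ∎

## 5 The Phase Diagram

Let $\tau(a)=a/(2\pi r_h(a)^2)$ be the temperature of $X_a$. At a given wall temperature $T$, define

$$
\mathcal F(a)=\Phi(a)+\frac a2\Big(\ln\frac a{2\pi T}-1\Big)=\Phi(0)+\frac12\int_0^a\ln\frac{\tau(b)}T\,db . \tag{5.1}
$$

The second form follows from (4.8).

By (4.3), $\mathcal F\to\infty$ as $a\to\infty$, so $\mathcal F$ attains its minimum. At a minimum with $a>0$ we have $\tau(a)=T$, and $X_0$ exists at every temperature. In both cases $X_a$ is a solution with the required boundary data and with free energy $\mathcal F(a)$.

By (2.6) and Lemma 2(a), any solution of type $a$ at temperature $T$ has $F\ge\mathcal F(a)$, with equality only for $X_a$. Hence **the dominant solutions are exactly the ground states $X_a$ at the global minima of $\mathcal F$.**

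### 5.1 $0<\mu<1/2$

**Theorem 2.** *For every $q>0$ and $0<\mu<1/2$ there are temperatures $T_1\le T_2<\infty$ such that the dominant solutions are as follows.*

| Temperature | Dominant solution |
|---|---|
| $T<T_1$ | flat space if $q\mu\le\pi$, the unique nodeless boson star if $q\mu>\pi$ |
| $T_1<T<T_2$ | nodeless hairy black hole |
| $T>T_2$ | RN |

*The transition at $q\mu=\pi$ is continuous, and the transition at $T_1$ is first order. Moreover,*

$$
(1-2\mu^2)\,T_{\rm HP}\le T_1\le T_{\rm HP},\qquad T_2\ge T_c\ge\frac{q\mu(1-\mu^2)^2}{4\pi j_0}. \tag{5.2}
$$

*Proof.* By (5.1), $a=0$ is the only minimum for $T<T_1$ and is not a minimum for $T>T_1$, where

$$
\ln T_1=\min_{a>0}\frac1a\int_0^a\ln\tau(b)\,db .
$$

With $\tau_0$ in place of $\tau$, the right side equals $\ln T_{\rm HP}$, by (3.1). So (4.3) gives the bounds on $T_1$. Theorem 1 and Section 3 identify $X_0$ and show that it depends continuously on $\mu$.

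Now let $a>0$ be a minimum. Then $\mathcal F(a)\le\mathcal F(0)$ and $T=\tau(a)$, so $\int_0^a\ln[\tau(b)/\tau(a)]\,db\le0$. Equations (3.1) and (4.3) give $F_0(a)\le\epsilon a$, which is the same as

$$
\zeta\le\zeta_*=\frac{1+2\epsilon}{3-2\epsilon}<1. \tag{5.3}
$$

By (4.3), the entropy jumps at $T_1$ by at least $\pi(1-\zeta_*^2)^2$.

The temperature enters $\mathcal F$ only through $-\frac a2\ln T$. So a minimizing $a$ at a higher temperature is at least as large as any minimizing $a$ at a lower one. By (4.3) and (5.3), the minimizers tend to infinity with $T$, so they are eventually hairless.

A dominant RN solution has $F_0(a)\le0$, because it competes with flat space. Hence it has $a\ge4/3$. It is also stable, so $a\ge a_c$. At all higher temperatures the minimizers then satisfy $a\ge a_c$ and are hairless.

Let $T_2$ be the infimum of the temperatures at which an RN solution dominates. Then the table holds and $T_2\ge T_c$. The last inequality in (5.2) is (3.4). ∎

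Two consequences show when the scalar matters.

First, (5.2) shows that hairy black holes dominate throughout the open region

$$
\frac{27}{32\pi}<T<\frac{q\mu(1-\mu^2)^2}{4\pi j_0},\qquad 0<\mu<\frac12 .
$$

Taking $\mu^2=1/5$ shows that this region is non-empty for every $q\ge29$.

Second, suppose $q\mu\le\pi$ and $\mu\le1/3$. Then (5.3) gives $\zeta<0.46$ and $a>0.85$ for any dominant black hole. The RN potential of that type obeys $U/2a\le ky$ with $k=q\mu/[2a(1-\mu^2)]<2.1<j_0$. So it is stable, and no dominant solution has hair. In this range $T_1=T_2=(1-\mu^2)^2T_{\rm HP}$ exactly.

### 5.2 $0<\mu\le1/4$

A zero mode alone does not locate a phase boundary, since a first order transition could occur before it is reached. In this range we can exclude that possibility.

**Theorem 3.** *For every $q>0$ and $0<\mu\le1/4$, the dominant solution at $T>T_1$ is unique and depends continuously on $(T,\mu)$. Furthermore, $T_2=\max(T_1,T_c)$.*

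*Proof.* Comparing the two ends of (4.9) for $\delta>0$ gives

$$
\liminf_{\delta\downarrow0}\frac{\ln\tau(a+\delta)-\ln\tau(a)}\delta\ge\frac{1-4B}a .
$$

For $\mu\le1/4$ we have $\epsilon<0.067$, so $\zeta_*<0.396$. For $\zeta\le0.396$,

$$
\mathrm{Li}_2(\zeta^2)\le\zeta^2+\frac{\zeta^4}{4(1-\zeta^2)}<0.165 .
$$

The other term in $B$ is at most $(1+0.134/0.75)/14<0.0845$. Thus $B<1/4$.

The continuous function $\tau$ is therefore strictly increasing on the half-line $\zeta\le0.396$. This half-line contains every positive minimizer, and $\tau(a)=T$ has only one root on it. This gives uniqueness. Continuity follows from uniqueness and Theorem 1.

If $T>\max(T_1,T_c)$, the stable RN solution at temperature $T$ supplies that root, so it dominates. With (5.2), this gives $T_2=\max(T_1,T_c)$. ∎

Whenever the hairy interval is present in this range, the entropy and the charge are continuous across $T_2$. There is no further jump inside the interval.

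### 5.3 The upper boundary of the hairy region

Equations (2.2) and (2.3) imply

$$
\Big(\frac{(\ln r)'}{NR}\Big)'=-\frac{\psi'^2+\Sigma}{2NR}. \tag{5.4}
$$

If a solution has hair and $r'(0)\ge0$, then $r'>0$ throughout the interior, and so $r_h<1$.

The ansatz of [1] therefore covers exactly the solutions with $r'(0)>0$. We call the locus $r'(0)=0$ the **edge**. On it $g(r_b)=0$ and the wall is a maximal sphere, but a hairy horizon is still strictly smaller than the wall. Equations (2.1) are regular at the edge, and Theorems 2 and 3 hold on both sides of it.

**The hairless corner.** For RN, $r'(0)=(\zeta^2-\mu^2)/[\zeta(1-\mu^2)]$. This vanishes at $\zeta=\mu$, where $r\equiv1$. With $u=\mu^2y$, the scalar equation there is

$$
u\,(u\chi_u)_u+\frac{q^2u^2}{(1-u)^2}\,\chi=0 .
$$

Its regular solution is $(1-u)^\Delta\,{}_2F_1(\Delta+iq,\Delta-iq;1;u)$, where $\Delta(1-\Delta)=q^2$. The zero mode meets the edge when $\mu^2$ is the first positive zero of this function, and there $T=(1-\mu^2)/(4\pi\mu)$.

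Comparison with $J_0$ gives $j_0/(q+j_0)\le\mu^2\le j_0/q$. For $q\ge39$ this point has $\mu<1/4$ and $T>T_{\rm HP}$. By Theorem 3 it lies on the true phase boundary. It is the corner of the hairy region at which $r_h\to r_b$.

**The rest of the edge.** For $s\ge0$ define

$$
\omega(s)=\inf\Big\{\int_{-\infty}^0e^{-2st}\dot f^2\,dt\ :\ f(0)=1,\ f(-\infty)=0,\ f\text{ stable in the sense of (3.2)}\Big\}.
$$

This function is non-decreasing and does not depend on $q$, $T$ or $\mu$.

The trial functions $e^{t/j_0}$ and $e^{2st}$ give

$$
\omega(s)\le\frac1{2j_0(1-j_0s)}\quad\Big(s\le\frac1{2j_0}\Big),\qquad \omega(s)\le2s\quad\Big(s\ge\frac1{2j_0}\Big). \tag{5.5}
$$

For a lower bound, take $\chi=\sqrt2\,k\tanh kt$. Stability of $f$ gives

$$
\int\dot f^2\ge\int(\dot f^2+\chi^2f^2)-\int\dot\chi^2 .
$$

The first integral on the right is minimized by $f=e^{\sqrt2kt}(1-\tanh(kt)/\sqrt2)$, with value $k/\sqrt2$. The second equals $4k^3/3$. Choosing $k=2^{-5/4}$,

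$$
\omega(s)\ge\omega(0)\ge2^{-3/4}/3>0.198 . \tag{5.6}
$$

**Theorem 4.** *For the ground state of type $a>0$, let $Z=q\mu^3\,\omega(a/q\mu)/\zeta$. Then*

$$
Z<(1-2\mu^2)^3\ \Longrightarrow\ r'(0)>0,\qquad\quad
Z>1+\frac{4\mu^2}{(1-\zeta^2)(1-2\mu^2)}\ \Longrightarrow\ r'(0)<0 .
$$

*Proof.* By (2.3), $r'(0)=\int R^2-W$. By Lemma 1, $e^{-2\epsilon}\zeta\le\int R^2\le\zeta$.

For the first claim, take any $f$ allowed in the definition of $\omega$. Set $\hat\phi=\mu f(kx)$ with $k=q\mu e^{2\epsilon}$. Since $r\le e^\epsilon$, the potential $qr^2\hat\phi$ is stable. Since $\phi$ maximizes $M(\psi,\cdot)$,

$$
-2W=M(\psi,\phi)\ge M(\psi,\hat\phi)\ge-2\int N^{-2}\hat\phi'^2 .
$$

Now use $N^{-2}\le e^{2\epsilon-2ax}$ and the monotonicity of $\omega$. This gives $W\le e^{4\epsilon}Z\zeta$, which proves the first claim.

For the second, suppose $r'(0)\ge0$. Then $W\le\zeta$. By (5.4) and (2.3), $0\le(\ln r)'\le\zeta$, and so $r\le1$. The function $f$ defined by $f(q\mu x)=r^2\phi/\mu$ is stable, because $U$ is. As $e^{-2ax}\le N^{-2}$,

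$$
Z\zeta\le\int N^{-2}(\phi'+2\zeta\phi)^2=W+4\zeta\int\phi Q+4\zeta^2\int v^2 .
$$

Lemma 1 gives

$$
\int\phi Q\le\epsilon\le\frac{\mu^2}{1-2\mu^2},\qquad \int v^2\le\frac{\zeta\mu^2}{(1-\zeta^2)(1-2\mu^2)}.
$$

Hence $Z\le1+4\mu^2/[(1-\zeta^2)(1-2\mu^2)]$, which proves the second claim. ∎

For dominant black holes, $\zeta$ is bounded away from 1 by (5.3). Their edge therefore satisfies

$$
q\mu^3\,\omega\Big(\frac a{q\mu}\Big)=\zeta\,[1+O(\mu^2)],\qquad 4\pi T=\frac{1+O(\mu^2)}{\zeta(1-\zeta^2)}, \tag{5.7}
$$

with errors uniform in $q$ and $T$. By (5.6), $\mu=O(q^{-1/3})$ all along the edge, so the relative errors are $O(q^{-2/3})$.

The edge is actually crossed. Fix $T>T_{\rm HP}$ and $q\ge175$. The dominant black hole varies continuously over $0<\mu\le1/4$, and for small $\mu$ it is RN with $r'(0)>0$. At $\mu=1/4$, (5.6) gives $Z\zeta>0.54$, while

$$
\zeta\Big[1+\frac{4\mu^2}{(1-\zeta^2)(1-2\mu^2)}\Big]<0.531 .
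$$

So $r'(0)<0$ there, by Theorem 4.

Finally let $q\to\infty$ at fixed $T>T_{\rm HP}$. On the edge $\mu\to0$, and $\zeta$ tends to the root $\zeta_T<1/3$ of $4\pi T\zeta(1-\zeta^2)=1$. Equations (5.5) and (5.7) keep $q\mu^3$ away from zero, so $a/q\mu\to0$. Combining (5.5)–(5.7) with (4.3),

$$
2j_0\le\liminf\frac{q\mu^3}{\zeta_T}\le\limsup\frac{q\mu^3}{\zeta_T}\le3\cdot2^{3/4},\qquad r_h\to1-\zeta_T^2 .
$$

The two constants are approximately $4.81$ and $5.05$, so the limiting value of $\mu q^{1/3}$ is fixed to within two percent. At the end of the edge nearest the boson star phase, $\zeta_T\to1/3$ and the horizon radius tends to $8r_b/9$.

## 6 Conclusions and Future Directions

For $\mu<1/2$ and any scalar charge, the four phases found numerically in [1] are the only ones that can dominate among static spherical solutions, and they occur in a fixed order of temperature. Excited hair never dominates. However strongly the scalar condenses, the temperature at which black holes take over stays between $(1-2\mu^2)T_{\rm HP}$ and $T_{\rm HP}$. The upper boundary of the hairy region in [1] is the edge (5.7), where the area radius stops being a good coordinate.

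Our comparison is between classical free energies. It does not establish dynamical stability, or decide which saddles contribute to the gravitational path integral. The latter question matters beyond the edge, where the hairless solutions have $(\partial Q/\partial\mu)_S=r_h(1-r_h)/\zeta^3<0$. If one prefers to discard all solutions with $r'(0)<0$, our dominant solutions remain dominant wherever they have $r'(0)>0$, and Theorem 4 locates that region.

Several questions remain open. Lemma 2 needs $4\mu^2<1$, so we say nothing about $\mu\ge1/2$, which includes the small-charge behaviour of boson stars discussed in [1]. For $1/4<\mu<1/2$ we have not excluded first order transitions inside the hairy interval or at its upper end. We have also not determined the exact charge at which the hairy phase first appears: we prove its presence for $q\ge29$, whereas [1] estimates a threshold near $24$ within its ansatz. It would be interesting to extend the comparison at fixed $TS$ to a massive scalar and to global AdS.
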